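\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Wd}{\cW^{\mathrm d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
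\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\crita}{crit}
\newcommand{\crit}[2]{\crita(#1;#2)}

\begin{document}

\title[Critical points]{Critical points between arbitrary lattice varieties and varieties generated by subspace lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical point $\crit{\cV}{\cW}$ of two varieties of lattices is the least cardinality of a semilattice that occurs as a semilattice of compact congruences in~$\cV$ but not in~$\cW$. Let $\cH_n$ be the variety generated by the modular lattices of length at most~$n$, and let~$F$ be a field. Gillibert proved that $\crit{\cV}{\Var(\Sub F^n)}\ge\aleph_2$ if $\cV\subseteq\cH_n$ and all finitely generated members of~$\cV$ have finite length. We show that the inequality holds if and only if $\cV\subseteq\cH_n$, and we determine this critical point for every variety~$\cV$ of lattices.

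We also vary the second variety. For $n\ne3$, a subvariety~$\cW$ of~$\cH_n$ satisfies $\crit{\cH_n}{\cW}\ge\aleph_2$ exactly when it contains some $\Sub F^n$, while a variety of greater height with this property need not contain any projective plane. Finally, we determine $\crit{\cV}{\cW}$ for every~$\cV$ and every nontrivial Arguesian $\cW\subseteq\cH_3$. In particular, $\crit{\cM_{4,3}}{\cM_{3,3}}=\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

The compact elements of the congruence lattice $\Con L$ of a lattice~$L$ form a $(\vee,0)$-semilattice $\Conc L$. For a variety~$\cV$ of lattices, let $\Conc\cV$ consist of the isomorphic copies of the semilattices $\Conc L$ with $L\in\cV$. The \emph{critical point} $\crit{\cV}{\cW}$ is the least cardinality of a member of $\Conc\cV$ outside $\Conc\cW$; it is~$\infty$ if there is no such member. The latter happens whenever~$\cV$ is contained in~$\cW$ or in its dual~$\Wd$.

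We write $\Sub F^n$ for the lattice of subspaces of~$F^n$ and $\Var(L)$ for the variety generated by~$L$. For $n\ge1$, let~$\cH_n$ be the variety generated by all modular lattices of length at most~$n$. The \emph{height} of a nontrivial modular variety is the least~$n$, if any, such that~$\cH_n$ contains it.

Plo\v s\v cica \cite{P00,P03} found the critical point~$\aleph_2$ between varieties of bounded lattices of height two. Gillibert \cite[Theorem~3.11]{G2} extended the lower bound to all heights: if $\cV\subseteq\cH_n$ \emph{and every finitely generated member of~$\cV$ has finite length}, then $\crit{\cV}{\Var(\Sub F^n)}\ge\aleph_2$ for every field~$F$. He later proved a general upper bound, recalled in Theorem~\ref{T:G}, and combined the two results for locally finite~$\cV$ in \cite[Corollary~4.11]{G3}.

The finiteness hypothesis already fails for $\Var(\Sub\mathbb{Q}^3)$. Indeed, the rational plane is generated by a quadrangle. Sending four free generators to that quadrangle and a fifth one to an arbitrary point, we get infinitely many maximal congruences of a five-generated lattice.

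We remove this hypothesis and find the critical point for all lattice varieties. Let $\beta(\cV)$ be the least cardinality of a finite non-Boolean member of $\Conc\cV$, or~$\aleph_0$ if there is none. Our main result (Theorem~\ref{T:main}) is that, whenever $\Sub F^n\in\cW\subseteq\cH_n$,
\begin{equation}\label{E:main}
\crit{\cV}{\cW}=
\begin{cases}
\beta(\cV)&\text{if }\cV\not\subseteq\cH_n,\\
\infty&\text{if }\cV\subseteq\cW\text{ or }\cV\subseteq\Wd,\\
\aleph_2&\text{otherwise.}
\end{cases}
\end{equation}
Thus~$\cH_n$ is the largest variety for which Gillibert's inequality holds.

We then ask how far the subspace lattice is needed. In Section~\ref{S:upper} we prove that every $\cW\subseteq\cH_n$ with $\crit{\cH_n}{\cW}\ge\aleph_2$ contains a projective geometry of length~$n$. For $n\neq3$, the hypothesis on~$\cW$ in~\eqref{E:main} is therefore necessary among subvarieties of~$\cH_n$ (Theorem~\ref{T:converse}). Two constructions in Section~\ref{S:lower} show that this depends on both the height and the cardinal. If greater height is allowed, then $\Sub F^n$ can be replaced in the lower bound by a finite modular lattice whose variety contains no projective plane (Theorem~\ref{T:noplane}). If only countable semilattices are considered and $n\ge3$, then it can be replaced by non-complemented lattices of length~$n$ (Theorem~\ref{T:countable}).

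This yields the critical point~$\aleph_1$ in every height $n\ge3$. The first example with that value is due to Gillibert~\cite{G1}, and further ones to Plo\v s\v cica~\cite{P16}. In Theorem~\ref{T:three} we determine $\crit{\cV}{\cW}$ for all~$\cV$, provided that the nontrivial variety $\cW\subseteq\cH_3$ contains either a Desarguesian plane or no plane. A question of Plo\v s\v cica led to the estimate $\crit{\cM_{4,3}}{\cM_{3,3}}\le\aleph_2$ of \cite[Corollary~4.18]{G2}; the exact value turns out to be~$\aleph_1$. We do not settle the case where $\cW\subseteq\cH_3$ contains planes but no Desarguesian one.

\section{Basic concepts}

Our reference for lattice theory is~\cite{GLT}. We put $\NN=\{0,1,2,\dots\}$. We write~$\two$ for the two-element lattice, $\lh L$ for the length of~$L$, and $\Max L$ for its set of maximal congruences. By a L\"owenheim--Skolem argument \cite[Section~3]{G1}, each finite subset of~$L$ lies in a sublattice~$L'$ such that $\Conc L'\cong\Conc L$ and $\card L'\le\aleph_0+\card\Conc L$.

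Let~$K$ be a modular lattice of finite length. Then $\Con K$ is a finite Boolean lattice, and
\begin{equation}\label{E:length}
\lh K=\sum_{\theta\in\Max K}\lh(K/\theta).
\end{equation}
If~$K$ is nontrivial, it is simple exactly when the prime intervals of a maximal chain are all projective. We identify $\Conc K$ with the power set $\Pow(\Max K)$ by $\alpha\mapsto\{\theta\mid\alpha\not\subseteq\theta\}$. For a homomorphism $f\colon K\to K'$ of such lattices we then have
\begin{equation}\label{E:conc}
(\Conc f)(Z)=\{\theta'\in\Max K'\mid f^{-1}(\theta')\subseteq\theta\text{ for some }\theta\in Z\}.
\end{equation}
Recall that the functor $\Conc$ preserves direct limits.

By J\'onsson's Lemma, the subdirectly irreducible members of~$\cH_n$ have length at most~$n$, so they are simple. Hence each congruence of a lattice $L\in\cH_n$ is an intersection of maximal ones, and~$L$ has finite length if $\Con L$ is finite.

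A modular lattice of finite length is complemented if and only if its unit is a join of atoms. If it is also simple, we call it a \emph{projective geometry}. A \emph{plane} is a projective geometry of length three. By the Veblen--Young Theorem, a projective geometry of length~$n$ contains $\Sub F^n$ for some prime field~$F$, unless it is a non-Desarguesian plane.

For cardinals $m,k\ge3$, let~$M_m$ be the lattice of length two with~$m$ atoms. Identifying an upper prime interval of~$M_m$ with a lower prime interval of~$M_k$ gives a simple modular lattice~$M_{m,k}$ of length three, with~$m$ atoms and~$k$ coatoms. We put $\cM_{m,k}=\Var(M_{m,k})$. The next fact is well known.

\begin{lemma}\label{L:three}
A simple modular lattice of length three is a plane or some~$M_{m,k}$.
\end{lemma}

\begin{proof}
Assume that it is not complemented. Then the join~$h$ of the atoms is not~$1$. There are at least two atoms, as $\{0\}$ is not a prime ideal, so~$h$ is a coatom. Dually, the meet~$p$ of the coatoms is an atom, and the lattice is $[0,h]\cup[p,1]$. If there were only one atom $a\ne p$, then $\{0,a\}$ would be a prime ideal. So there are at least three atoms and, dually, at least three coatoms.
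\end{proof}

Wehrung's \emph{dimension monoid} $\Dim L$ is the commutative monoid with generators $\Delta(a,b)$, for $a\le b$ in~$L$, and relations
\[
\Delta(a,a)=0,\quad\Delta(a,c)=\Delta(a,b)+\Delta(b,c),\quad\Delta(x\wedge y,x)=\Delta(y,x\vee y),
\]
for $a\le b\le c$ and arbitrary $x,y$. In a commutative monoid, $x\le y$ means that $y=x+z$ for some~$z$. A \emph{dimension group} is a directed, unperforated partially ordered abelian group whose positive cone has refinement. We shall use the following four results.

\begin{proposition}[{\cite[Corollary~2.3 and Chapter~5]{W98}}]\label{P:W}
The homomorphism $\Theta\colon\Dim L\to\Conc L$, $\Delta(a,b)\mapsto\Theta_L(a,b)$, is onto, and $\Theta(x)\subseteq\Theta(y)$ if and only if $x\le ky$ for some $k\ge1$. If~$L$ is modular, then $\Dim L$ has refinement.
\end{proposition}

\begin{proposition}[\cite{EHS}; see {\cite[Chapter~3]{Go}}]\label{P:Shen}
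Every monoid homomorphism~$g$ from~$\NN^r$ to the positive cone of a dimension group factors as $g=g'\circ h$ through some~$\NN^s$, in such a way that $g(x)=g(y)$ implies $h(x)=h(y)$.
\end{proposition}

\begin{theorem}[\cite{G3}]\label{T:G}
Suppose that each simple lattice in~$\cW$ has a prime interval. If $\cV\not\subseteq\cW$ and $\cV\not\subseteq\Wd$, then $\crit{\cV}{\cW}\le\aleph_2$.
\end{theorem}

\begin{proposition}[L\'az\'ar's free set theorem; see~\cite{EHMR}]\label{P:free}
Assign a finite set~$\Sigma_J$ to each member~$J$ of an uncountable family of pairwise disjoint sets. Then there is an uncountable subfamily in which $\Sigma_J\cap J'=\emptyset$ whenever $J\ne J'$.
\end{proposition}

A lattice is \emph{lower finite} if its principal ideals are finite. It is a \emph{$2$-ladder} if, moreover, no element has three lower covers. There is a $2$-ladder of cardinality~$\aleph_1$, by~\cite{Di}.

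\section{Lower bounds for critical points}\label{S:lower}

The proof in~\cite{G2} approximates a lattice by its sublattices of finite length. We approximate its dimension monoid instead. The first lemma is a variant of Wehrung's results on refinement monoids of finite index~\cite{W98}; we prove it directly.

\begin{lemma}\label{L:dim}
If $L\in\cH_n$, then $\Dim L$ is the positive cone of a dimension group.
\end{lemma}

\begin{proof}
There is a homomorphism $x\mapsto\hat x$ from $\Dim L$ to the monoid of bounded functions $\Max L\to\NN$ that sends $\Delta(a,b)$ to $\theta\mapsto\lh[a/\theta,b/\theta]$. We have $\hat x(\theta)=0$ if and only if $\Theta(x)\subseteq\theta$. Also, $\hat x=0$ implies $x=0$.

We show that $\hat x\le\hat y$ implies $x\le y$, by induction on the maximum of~$\hat x$. We may assume that $x\ne0$. As $\Theta(y)$ is an intersection of maximal congruences, $\Theta(x)\subseteq\Theta(y)$. By Proposition~\ref{P:W}, $x=x_1+\dots+x_k$ with all $x_i\le y$.

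If $s+s'=t+t'=y$, a refinement gives $s=c_1+c_2$ and $t=c_1+c_3$ with $c_1+c_2+c_3\le y$. The element $c_1+c_2+c_3$ is above~$s$ and~$t$ and below $s+t$. Using this repeatedly, we find $z\le x,y$ above all the~$x_i$. Write $x=z+x'$ and $y=z+y'$. Then $\hat x'\le\hat y'$, and~$\hat z$ is positive wherever~$\hat x$ is. By induction $x'\le y'$, so $x\le y$.

In particular, $\hat x=\hat y$ implies $y=x+t$ with $\hat t=0$, so $x=y$. Hence $\Dim L$ is isomorphic to the positive cone of the subgroup of $\mathbb{Z}^{\Max L}$ generated by the~$\hat x$, ordered pointwise. This group is directed and unperforated.
\end{proof}

\begin{definition}
An \emph{$n$-system} over a directed poset~$I$ consists of finite sets~$A_i$, vectors $d_i\in\{1,\dots,n\}^{A_i}$, and a direct system of monoid homomorphisms $m_{ij}\colon\NN^{A_i}\to\NN^{A_j}$ with $m_{ij}(d_i)\le d_j$. It is \emph{unital} if these inequalities are equalities. We identify $a\in A_i$ with a basis vector and write $m_{ij}(a,c)$ for the $c$-coordinate of $m_{ij}(a)$. The \emph{semilattice} of the system is the direct limit of the $\Pow(A_i)$ under the maps $Z\mapsto\{c\mid m_{ij}(a,c)>0\text{ for some }a\in Z\}$.

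A direct system $(K_i,f_{ij})$ of modular lattices of finite length \emph{realizes} the $n$-system if there are bijections $a\mapsto\theta_a$ from~$A_i$ to $\Max K_i$ such that
\begin{equation}\label{E:realize}
f_{ij}^{-1}(\theta_c)=\bigcap\{\theta_a\mid m_{ij}(a,c)>0\}\quad\text{for all }c\in A_j.
\end{equation}
\end{definition}

In that case, \eqref{E:conc} shows that $\Conc\varinjlim K_i$ is the semilattice of the system.

\begin{lemma}\label{L:system}
Let $L\in\cH_n$, and let~$I$ be an infinite lower finite lattice with $\card L\le\card I$. Then $\Conc L$ is the semilattice of an $n$-system over~$I$, which can be chosen unital if~$L$ is bounded.
\end{lemma}

\begin{proof}
Suppose first that~$L$ is bounded, and put $e=\Delta(0,1)$. List the solutions of $x+y=e$ in $\Dim L$ as $(x_i,y_i)$, $i\in I$. The~$x_i$ generate $\Dim L$. We construct the system by induction, together with homomorphisms $g_i\colon\NN^{A_i}\to\Dim L$ such that $g_i(d_i)=e$ and $g_im_{ji}=g_j$ for $j\le i$.

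At stage~$i$, let $g\colon\NN^2\oplus\bigoplus_{j<i}\NN^{A_j}\to\Dim L$ send the basis of~$\NN^2$ to $x_i,y_i$ and extend all the~$g_j$. Lemma~\ref{L:dim} and Proposition~\ref{P:Shen} give a factorization $g=g_ih$ through some $\NN^{A_i}$. Put $d_i=h(1,1)$, so that $h(d_j)=d_i$ for all $j<i$. Every basis vector of the domain is below $(1,1)$ or some~$d_j$, so~$h$ vanishes in each coordinate in which~$d_i$ does. Delete these coordinates from~$A_i$, as well as all~$a$ with $g_i(a)=0$. It remains true that $g=g_ih$, and that $g(x)=g(y)$ implies $h(x)=h(y)$.

For $a\in A_i$, the nonzero element $z=g_i(a)$ satisfies $d_i(a)\hat z\le\hat e\le n$. Hence $1\le d_i(a)\le n$. Let~$m_{ji}$ be the restriction of~$h$ to $\NN^{A_j}$. For $k<j<i$, the equality $g_jm_{kj}=g_k$ gives $m_{ji}m_{kj}=m_{ki}$. This completes the construction.

The range of~$g_i$ contains~$x_i$, and $g_j(x)=g_j(y)$ implies $m_{ji}(x)=m_{ji}(y)$ for $i>j$. As~$I$ has no maximal element, $\Dim L=\varinjlim\NN^{A_i}$. By Proposition~\ref{P:W}, the semilattice of the system is $\Conc L$.

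In general, add new bounds to~$L$. The resulting lattice~$L'$ is in~$\cH_n$, and $\Conc L$ is an ideal of $\Conc L'$ \cite[Lemma~3.8 and the proof of Theorem~3.11]{G2}. In the system for~$L'$, keep those $a\in A_i$ for which $\Theta(g_i(a))$ belongs to this ideal. If~$a$ is kept and $m_{ij}(a,c)>0$, then~$c$ is kept. Thus we obtain an $n$-system with semilattice $\Conc L$.
\end{proof}

The next lemma isolates the argument of \cite[Lemma~3.6]{G2}.

\begin{lemma}\label{L:ladder}
Let~$I$ be a $2$-ladder. For $i\le j$ in~$I$, let~$H_{ij}$ be a nonempty set of morphisms $X_i\to X_j$ in some category, with $H_{jk}\circ H_{ij}\subseteq H_{ik}$. Assume that~$H_{jj}$ is a group of automorphisms of~$X_j$ acting transitively on each~$H_{ij}$. Then there is a direct system $(X_i,f_{ij})$ with $f_{ij}\in H_{ij}$.
\end{lemma}

\begin{proof}
We define the morphisms into~$X_j$ by induction on~$j$. Choose $f_{ij}\in H_{ij}$ for each lower cover~$i$ of~$j$. If there are two lower covers $i,i'$, with meet~$l$, modify~$f_{i'j}$ by an element of~$H_{jj}$ so that $f_{ij}f_{li}=f_{i'j}f_{li'}$. For $k<j$, put $f_{kj}=f_{ij}f_{ki}$, where $i\ge k$ is a lower cover of~$j$. If there are two choices for~$i$, then $k\le l$, so they give the same morphism.
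\end{proof}

Let~$\mathcal{B}_n$ be the following category. An object is a finite set~$X$ partitioned into nonempty blocks~$X_a$ of size at most~$n$. A morphism $X\to X'$ is a set of injections with pairwise disjoint ranges, each from a block of~$X$ into a block of~$X'$. Morphisms are composed by forming all possible composites of their members. The \emph{matrix} of a morphism counts its injections $X_a\to X'_c$, for each pair $(a,c)$. Matrices multiply under composition. Two morphisms $X\to X'$ with the same matrix differ by permutations within the blocks of~$X'$.

Let $L\in\cH_n$ with $\card L\le\aleph_1$. Apply Lemma~\ref{L:system} to a $2$-ladder of cardinality~$\aleph_1$. Let~$X_i$ have blocks of sizes $d_i(a)$, for $a\in A_i$, and let~$H_{ij}$ be the set of morphisms with matrix~$m_{ij}$. It is nonempty because $m_{ij}(d_i)\le d_j$. Lemma~\ref{L:ladder} yields a direct system in~$\mathcal{B}_n$, which we call a \emph{block diagram} of~$L$. If~$L$ is bounded, we take the $n$-system unital, so the ranges of the injections in each morphism cover its target. This construction is a combinatorial form of the lifting of dimension groups of size~$\aleph_1$ due to Goodearl and Handelman~\cite{GH}.

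\begin{theorem}\label{T:lower}
Let~$F$ be a field and let $L\in\cH_n$ have at most~$\aleph_1$ elements. Then $\Con L\cong\Con K$ for some relatively complemented lattice $K\in\Var(\Sub F^n)$ with zero, which is bounded if~$L$ is. Hence $\crit{\cH_n}{\Var(\Sub F^n)}\ge\aleph_2$.
\end{theorem}

\begin{proof}
Associate with an object~$X$ of~$\mathcal{B}_n$ the lattice $\prod_a\Sub F^{X_a}$. An injection $e\colon X_a\to X'_c$ extends to a linear embedding $F^{X_a}\to F^{X'_c}$. Let a morphism send $(U_a)_a$ to the family whose $c$-component is the sum of the spaces $e(U_a)$, over all its injections $e\colon X_a\to X'_c$ and all~$a$. As the ranges are disjoint, this is a $0$-lattice homomorphism. We obtain a functor that carries a block diagram of~$L$ to a direct system satisfying~\eqref{E:realize}. Its limit is the required lattice.
\end{proof}

We now construct another functor on~$\mathcal{B}_n$, whose values satisfy Huhn's \emph{$2$-distributive} law~\cite{Hu}:
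\[
x\wedge(y_0\vee y_1\vee y_2)=\bigvee_{k<l}\bigl(x\wedge(y_k\vee y_l)\bigr).
\]
Every plane fails this identity: take a triangle and a point on none of its sides. The idea of identifying congruences of a distributive lattice by inserting copies of~$M_3$ goes back to Schmidt~\cite{Sc}.

A \emph{linked poset} is a finite poset~$P$ with a graph on it, such that the ends of each edge are incomparable and the neighbors of each vertex form a chain. A \emph{cut} is a triple $(J,E,J')$ such that~$E$ is a set of edges, $P$ is the disjoint union of $J$, $J'$ and the members of~$E$, and
\begin{equation}\label{E:cut}
v<w\quad\text{implies}\quad v\in J\text{ or }w\in J'.
\end{equation}
Given a field~$F$, we identify a cut with the subspace of~$F^P$ spanned by~$J$ and the vectors $v+w$, for $\{v,w\}\in E$. Let $T(P)$ be the set of all cuts.

\begin{lemma}\label{L:cuts}
The set $T(P)$ is a $2$-distributive sublattice of $\Sub F^P$, and its operations do not depend on~$F$. Its maximal congruences correspond bijectively to the connected components~$C$ of the graph; they are the kernels of the maps $U\mapsto U\cap F^C$.
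\end{lemma}

\begin{proof}
Consider finitely many cuts $U_k=(J_k,E_k,J'_k)$. We claim that their sum is the cut $(J,E,J')$ given by the following \emph{join rule}: $J$ consists of the vertices connected to $\bigcup J_k$ by a possibly trivial path with edges in $\bigcup E_k$; the set~$E$ consists of the edges of $\bigcup E_k$ disjoint from~$J$; and $J'=\bigcap J'_k$. Indeed, \eqref{E:cut} is immediate. If $\{v,w\}$ and $\{v,z\}$ were distinct members of~$E$, then~$w$ and~$z$ would be comparable, and the smaller one would lie in~$J$. So the triple is a cut, and it clearly spans $\sum U_k$.

In the dual basis, the annihilator of a cut $(J,E,J')$ is spanned by the~$v^*$ with $v\in J'$ and the $v^*-w^*$ with $\{v,w\}\in E$. The same argument, applied to annihilators, shows that intersections of cuts are given by the dual rule.

Every cut is spanned by vectors of the form~$v$, or $v+w$ with $\{v,w\}$ an edge. To prove $2$-distributivity, it therefore suffices to show that each such vector in $U_0+U_1+U_2=(J,E,J')$ lies in a sum of two of the~$U_k$.

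First let $v\in J$. We find indices $k=k(v)$ and~$l$ with $v\notin J'_k$ and $v\in U_k+U_l$. Take a shortest path $v=v_0,\dots,v_r$ as in the join rule. The cases $r\le1$ are clear. Otherwise let $\{v_0,v_1\}\in E_k$ and $\{v_1,v_2\}\in E_l$. The vertices $v_0,v_2$ are comparable, and $v_0<v_2$ would give $v_0\in J_l$. Hence $v_2<v_0$, so $v_2\in J_k$ and $v\in U_k+U_l$.

It remains to treat an edge $\{v,w\}\subseteq J$ outside $E_0\cup E_1\cup E_2$. Put $k=k(v)$ and $k'=k(w)$. We are done if $w\in J_k$ or $v\in J_{k'}$, so assume that neither holds. Either $v\in J_k$, or $\{v,z\}\in E_k$ for some $z\ne w$. In the second case~$z$ is comparable with~$w$, and $w\notin J_k$ forces $z<w$, whence $z\in J_{k'}$. In both cases $v\in U_k+U_{k'}$. By symmetry $w\in U_k+U_{k'}$, as required.

Each cut~$U$ is the direct sum of the spaces $U\cap F^C$. So the maps in the statement are homomorphisms, and their kernels intersect in zero. The lower subsets of~$P$ are the cuts with $E=\emptyset$. They contain a maximal chain of $T(P)$, in which the step adding~$v$ is a transpose of $[{\downarrow}v\setminus\{v\},{\downarrow}v]$. The kernel associated with~$C$ collapses this step exactly when $v\notin C$. For an edge $\{v,w\}$, the interval from $({\downarrow}v\cup{\downarrow}w)\setminus\{v,w\}$ to ${\downarrow}v\cup{\downarrow}w$ is a copy of~$M_3$, so the steps adding~$v$ and~$w$ are projective. Thus the kernels are distinct and maximal. By congruence-distributivity, there are no other maximal congruences.
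\end{proof}

\begin{theorem}\label{T:noplane}
For every~$n$ there is a finite, simple, $2$-distributive modular lattice~$T_n$ such that $\crit{\cH_n}{\Var(T_n)}\ge\aleph_2$. It embeds into $\Sub F^{\lh T_n}$ for every field~$F$.
\end{theorem}

\begin{proof}
For an object~$X$ of~$\mathcal{B}_n$, let $\Gamma(X)$ be the set of pairs $(\iota,x)$, where~$\iota$ is an injection from a block~$X_a$ into $\{1,\dots,n\}$ and $x\in X_a$. Consider the following partial bijections of $\Gamma(X)$:
\begin{itemize}
\item $(\iota,x)\mapsto(\sigma\iota,x)$, for each permutation~$\sigma$ of $\{1,\dots,n\}$;
\item $(\iota,x)\mapsto(\iota,y)$ whenever $\iota(x)=k$ and $\iota(y)=l$, for each $(k,l)\in\{1,\dots,n\}^2$.
\end{itemize}
Number them as $t_1=\mathrm{id},t_2,\dots,t_r$, independently of~$X$. The list is closed under inverses, and its orbits correspond to the blocks of~$X$.

Order $P(X)=\Gamma(X)\times\{0,1\}\times\{1,\dots,r,\infty\}$ by letting $(\gamma,\varepsilon,s)<(\gamma',\varepsilon',s')$ if $\varepsilon=\varepsilon'$, $s<s'$, and either $\gamma=\gamma'$ or $s'=\infty$. For $s\le r$, join $(\gamma,\varepsilon,s)$ to $(\gamma,1-\varepsilon,\infty)$, and join $(\gamma,0,s)$ to $(t_s\gamma,1,s)$ if $t_s\gamma$ is defined.

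The ends of an edge have different second coordinates, so they are incomparable. The neighbors of $(\gamma,\varepsilon,\infty)$ form a chain. For $s\le r$, the neighbors of $(\gamma,\varepsilon,s)$ are $(\gamma,1-\varepsilon,\infty)$ and at most one smaller vertex. Thus $P(X)$ is a linked poset. As $t_1=\mathrm{id}$, vertices with the same first coordinate are connected, so the components correspond to the blocks of~$X$.

A morphism $X\to X'$ defines a partial map~$\pi$ from $\Gamma(X')$ to $\Gamma(X)$ by $\pi(\iota,e(x))=(\iota e,x)$, where~$e$ ranges over its injections. If $t_s\pi\gamma$ is defined, then so is $\pi t_s\gamma$, and the two are equal. Let~$\pi$ act on vertices through their first coordinate. A \emph{lift} of an edge of $P(X)$ is an edge of $P(X')$ mapped onto it by~$\pi$. Every preimage of an end of an edge lies on a lift of that edge. This lift is unique, since the neighbors of a vertex have distinct third coordinates.

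Send a cut $(J,E,J')$ of $P(X)$ to
\[
\bigl(\pi^{-1}J\cup Q,\ \{\text{lifts of members of }E\},\ \pi^{-1}J'\cup Q'\bigr),
\]
where~$Q$ (resp.,~$Q'$) is the set of vertices outside the domain of~$\pi$ whose third coordinate is finite (resp.,~$\infty$). To check~\eqref{E:cut}, let $v<w$ in $P(X')$. If $\pi v$ is undefined, then $v\in Q$. If only $\pi w$ is undefined, then the first coordinates differ, so $w\in Q'$. Otherwise $\pi v<\pi w$, and~\eqref{E:cut} is inherited.

Since paths lift and project, this map commutes with the join rule and its dual. Uniqueness of lifts shows that it respects composition. Hence $X\mapsto T(P(X))$ is a functor to lattices.

Given an injection $e\colon X_a\to X'_c$, every injection of~$X_a$ into $\{1,\dots,n\}$ extends along~$e$ to~$X'_c$. So the image under~$\pi$ of the component~$c$ is the union of those components~$a$ for which the morphism contains an injection $X_a\to X'_c$. By Lemma~\ref{L:cuts}, this proves~\eqref{E:realize}.

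Let~$T_n$ be the value of the functor at a single block of size~$n$. Applying~\eqref{E:realize} to a single injection from~$X_a$ into that block, we see that each simple quotient of $T(P(X))$ embeds into~$T_n$. Thus the functor takes its values in $\Var(T_n)$. Now apply it to a block diagram and take the limit.
\end{proof}

For an endomorphism~$N$ of a vector space, let $\Inv N$ be the lattice of its invariant subspaces. For $n\ge3$, let $\cN_n(F)$ be the variety generated by the lattices $\Inv N$, where~$N$ is a nonzero endomorphism of~$F^n$ with $N^2=0$. For example, $\cN_3(\mathbb{F}_2)=\cM_{3,3}$.

These generators are simple, of length~$n$. Indeed, $Z=\ker N$ has dimension at least two, so we may choose $x\notin Z$ and a hyperplane~$H$ of~$Z$ containing~$Nx$. The intervals $[0,Z]$, $[H,Z+Fx]$, and $[Z,F^n]$ of $\Inv N$ are full subspace lattices. Hence all steps of a maximal chain through $H$, $Z$, and $Z+Fx$ are projective. Taking~$N$ of rank one, we also see that $\Sub F^{n-1}\in\cN_n(F)$.

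\begin{theorem}\label{T:countable}
Let $n\ge3$ and let~$F$ be a field. Then $\crit{\cH_n}{\cN_n(F)}\ge\aleph_1$, and $\cN_n(F)$ contains no projective geometry of length~$n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:system}, the inequality follows if we realize every $n$-system over~$\omega$ in $\cN_n(F)$. At stage~$i$ we choose a linear order on~$A_i$, spaces~$V_a$ of dimension $d_i(a)$, nonzero linear maps $\varphi_{ab}\colon V_b\to V_a$ for $a<b$, and square-zero endomorphisms~$N_a$ of~$V_a$, with $N_a\ne0$ exactly when $d_i(a)=n$. We put
\[
K_i=\Bigl\{U\in\prod_{a\in A_i}\Inv N_a\Bigm|\varphi_{ab}(U_b)\subseteq U_a\text{ for all }a<b\Bigr\}.
\]
This is a subdirect product: any~$U_a$ can be completed by $U_b=V_b$ for $b<a$ and $U_b=0$ for $b>a$. The same elements show that the projections have distinct kernels. So $K_i\in\cN_n(F)$, and these kernels are its maximal congruences.

The choices at stage~$0$ are arbitrary. To pass from~$i$ to $i+1$, add a largest index~$\infty$, with $V_\infty=F$ and arbitrary nonzero maps $\varphi_{a\infty}$. Put $\varphi_{aa}=\mathrm{id}$ for all~$a$, and $U_\infty=0$ for all $U\in K_i$. For $c\in A_{i+1}$, let~$V_c$ be the direct sum of $m_{i,i+1}(a,c)$ copies of~$V_a$ for each $a\in A_i$, and of enough copies of~$V_\infty$ to reach the dimension $d_{i+1}(c)$. Let $f(U)_c$ be the corresponding sum of copies of the~$U_a$.

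Suppose that~$V_c$ has a summand of type~$a$ and~$V_{c'}$ has one of type $b\ge a$. Then~$\varphi_{ab}$, extended by zero, is a nonzero map $V_{c'}\to V_c$ sending $f(U)_{c'}$ into $f(U)_c$ for all $U\in K_i$. Order~$A_{i+1}$ so that the least type occurring in~$V_c$ is a nondecreasing function of~$c$, and define the maps~$\varphi_{cc'}$ in this way.

If $\dim V_c=n$ and~$V_c$ has at least two summands, define~$N_c$ in the same way, using two different summands. If $\dim V_c=n$ and there is only one summand~$V_a$, put $N_c=N_a$. Now~$f$ is a homomorphism $K_i\to K_{i+1}$ satisfying~\eqref{E:realize}, as required.

By J\'onsson's Lemma and~\eqref{E:length}, a simple lattice of length~$n$ in $\cN_n(F)$ is a cover-preserving sublattice of an ultraproduct of the generators. All atoms of $\Inv N$ lie below $\ker N$. Hence the atoms of the ultraproduct have an upper bound other than~$1$, and the sublattice is not complemented.
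\end{proof}

Our last lower bound will be needed in height three.

\begin{proposition}\label{P:two}
Let~$\cV$ be a locally finite modular variety. If~$\cW$ contains~$M_3$ and all finite simple members of~$\cV$ of length at least three, then $\crit{\cV}{\cW}\ge\aleph_2$.
\end{proposition}

\begin{proof}
We may assume that there is a largest integer~$w$ with $M_w\in\cW$, since otherwise $\cV\subseteq\cW$. Write a lattice $L\in\cV$ of size at most~$\aleph_1$ as a directed union of finite sublattices~$L_i$ indexed by a $2$-ladder. Let~$L'_i$ be the largest quotient of~$L_i$ in~$\cW$, and put $Z_i=\{\theta\in\Max L_i\mid L_i/\theta\notin\cW\}$. For $\theta\in Z_i$, the lattice $L_i/\theta$ has length two. Put $K_i=L'_i\times M_w^{Z_i}\in\cW$, and identify $\Max K_i$ with $\Max L_i$.

Let~$H_{ij}$ consist of the following maps $K_i\to K_j$. The first component is the canonical map $K_i\to L'_i\to L'_j$. For $\theta\in Z_j$, let~$R$ be the image of~$L_i$ in $L_j/\theta$.
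\begin{itemize}
\item If $R\in\cW$, the $\theta$-component is $K_i\to L'_i\to R\to M_w$. Here the last map is any embedding that preserves the heights of elements, as computed in $L_j/\theta$. One exists, since~$R$ contains at most~$w$ atoms of $L_j/\theta$.
\item If $R\notin\cW$, then~$R$ is simple of length two, and the kernel~$\eta$ of $L_i\to R$ is in~$Z_i$. The $\theta$-component is the $\eta$-projection followed by any automorphism of~$M_w$.
\end{itemize}
The group $H_{jj}=(\operatorname{Aut}M_w)^{Z_j}$ is transitive on~$H_{ij}$. These sets are closed under composition. Indeed, if a component of the second map is of the first kind, composing restricts its embedding to a sublattice. If it is of the second kind, composing gives a component of the first map followed by an automorphism.

Lemma~\ref{L:ladder} now gives a direct system $(K_i)$. By construction and~\eqref{E:conc}, it has the same image under $\Conc$ as $(L_i)$.
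\end{proof}

\section{Upper bounds and exact values}\label{S:upper}

As in~\cite{P00}, the obstructions come from free lattices. Let~$\cV$ be a nontrivial variety and~$\Omega$ an infinite set, and let~$L_\Omega$ be the free bounded lattice on~$\Omega$ in~$\cV$. Suppose that~$B$ is a lattice and $\xi\colon\Con L_\Omega\to\Con B$ is an isomorphism. Such a~$B$ exists in~$\cW$ whenever $\crit{\cV}{\cW}>\card\Omega$.

A \emph{valuation} is a map~$p$ from~$\Omega$ to a bounded lattice $S\in\cV$. It extends to a $0,1$-homomorphism $\bar p\colon L_\Omega\to S$. Put $\theta_p=\xi(\ker\bar p)$ and $B_p=B/\theta_p$, so that $\Con B_p\cong\Con\bar p(L_\Omega)$. Composing~$p$ with a $0,1$-embedding does not change~$\theta_p$. We have $\theta_{(p,q)}=\theta_p\cap\theta_q$, so $B_{(p,q)}$ is a subdirect product of~$B_p$ and~$B_q$.

For $a,b\in B$, the congruence $\xi^{-1}\Theta_B(a,b)$ is generated by finitely many pairs of terms. Thus whether $(a,b)\in\theta_p$ depends only on the values of~$p$ on a fixed finite set. For each finite $Z\subseteq B$, choose a finite set $\supp Z\subseteq\Omega$ such that the restriction of~$p$ to $\supp Z$ determines the restriction of~$\theta_p$ to~$Z$.

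\begin{lemma}\label{L:transfer}
Let $q\colon\Omega\to S$ be a valuation and~$R$ a finite sublattice of~$B_q$. There is a finite $\Sigma\subseteq\Omega$ such that~$R$ embeds into~$B_p$ for all $p\colon\Omega\to S$ agreeing with~$q$ on~$\Sigma$. If~$S$ is countable, one such~$p$ satisfies $\Con B_p\cong\Con S$.
\end{lemma}

\begin{proof}
Let~$Z$ consist of representatives of the elements of~$R$ and of their pairwise joins and meets, and put $\Sigma=\supp Z$. For the last assertion, choose~$p$ surjective.
\end{proof}

The following proposition extends \cite[Corollary~4.4]{G2}, as far as its upper bound is concerned, to varieties that need not be finitely generated.

\begin{proposition}\label{P:countable}
If $\cW\subseteq\cH_n$ is nontrivial and $\cV\not\subseteq\cH_n$, then $\crit{\cV}{\cW}=\beta(\cV)$.
\end{proposition}

\begin{proof}
The finite members of $\Conc\cW$ are exactly the finite Boolean lattices, so it suffices to prove that $\crit{\cV}{\cW}\le\aleph_0$. If~$\cV$ is not modular, it contains the pentagon, which has five congruences.

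Otherwise, some subdirectly irreducible member of~$\cV$ has a chain $c_0<\dots<c_{n+1}$. There are $x\ne y$ identified by all the $\Theta(c_i,c_{i+1})$, and this remains true in a finitely generated sublattice. Factor that sublattice by a congruence maximal among those separating~$x$ and~$y$. We get a countable, bounded, subdirectly irreducible $S\in\cV$ with a chain~$C$ of length $n+1$ from~$0$ to~$1$.

Suppose that $\crit{\cV}{\cW}>\aleph_0$, and take $B\in\cW$ as above, with $\Omega=\omega$. Let $q\colon\Omega\to S$ have range~$C$. Then $\Con B_q\cong\two^{n+1}$, so~$B_q$ has a chain of length $n+1$, by~\eqref{E:length}. By Lemma~\ref{L:transfer}, so does a subdirectly irreducible quotient of~$B$. This is impossible in~$\cH_n$.
\end{proof}

\begin{theorem}\label{T:main}
Let~$F$ be a field, let $n\ge1$, and let~$\cW$ be a variety such that $\Sub F^n\in\cW\subseteq\cH_n$. Then~\eqref{E:main} holds for every variety~$\cV$ of lattices. In particular,
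\[
\crit{\cV}{\Var(\Sub F^n)}\ge\aleph_2\quad\text{if and only if}\quad\cV\subseteq\cH_n.
\]
\end{theorem}

\begin{proof}
If $\cV\not\subseteq\cH_n$, apply Proposition~\ref{P:countable}. Otherwise $\crit{\cV}{\cW}\ge\aleph_2$ by Theorem~\ref{T:lower}. The simple members of~$\cW$ have finite length, so Theorem~\ref{T:G} gives the upper bound.
\end{proof}

Note that $\beta(\cV)\le5$ if~$\cV$ is not modular, and $\beta(\cV)=\aleph_0$ if~$\cV$ is modular of finite height. For instance, let~$D$ be an infinite division ring and~$F$ a finite field. Then $\crit{\Var(\Sub D^m)}{\Var(\Sub F^n)}$ is~$\aleph_2$ for $2\le m\le n$, and~$\aleph_0$ for $m>n$.

From now on, $\Omega=\omega_1$. We find elements of~$B$ that imitate free generators.

\begin{lemma}\label{L:generators}
Suppose that $B\in\cH_n$ and that~$\cV$ contains a simple modular lattice of length~$n$. Then $B_p\cong\two$ for all $p\colon\Omega\to\two$. Moreover, after replacing~$B$ by its dual if necessary, there are $u\le v$ in~$B$, an uncountable set $Y\subseteq\Omega$ partitioned into two-element sets called \emph{couples}, and elements $b_\alpha\in[u,v]$ for $\alpha\in Y$, such that every valuation~$p$ vanishing outside~$Y$ satisfies the following:
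\begin{enumerate}
\item $(u,b_\alpha)\in\theta_p$ if and only if $p(\alpha)=0$, and $(b_\alpha,v)\in\theta_p$ if and only if $p(\alpha)=1$;
\item if $\{\alpha,\alpha'\}$ is a couple, then $(b_\alpha,b_{\alpha'})\in\theta_p$ if and only if $p(\alpha)=p(\alpha')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable simple $S\in\cV$ of length~$n$. By Lemma~\ref{L:transfer}, $\lh B_q\le n$ for all $q\colon\Omega\to S$. Each $p\colon\Omega\to\two$ occurs in a chain $p_1<\dots<p_n$ of~$\two^\Omega$. The valuation $q=(p_1,\dots,p_n)$ takes its values in a maximal chain of~$\two^n$, and this chain has a $0,1$-embedding into~$S$. So~$B_q$ has length at most~$n$, and it has the~$n$ distinct maximal congruences $\theta_{p_i}/\theta_q$. By~\eqref{E:length}, $B_p\cong\two$. Let $\chi_p\colon B\to\two$ be the quotient map.

The largest congruence of~$B$ is compact, so it equals $\Theta_B(u,v)$ for some $u\le v$. Then $\chi_p(u)=0$ and $\chi_p(v)=1$ for all $p\colon\Omega\to\two$. Let~$o$ be the zero valuation and~$e_\alpha$ the characteristic function of~$\{\alpha\}$. As $\theta_o\ne\theta_{e_\alpha}$, there is $b_\alpha\in B$ with $\chi_o(b_\alpha)\ne\chi_{e_\alpha}(b_\alpha)$. Replacing it by $(b_\alpha\vee u)\wedge v$, we get $b_\alpha\in[u,v]$.

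After dualizing~$B$ if necessary, $\chi_o(b_\alpha)=0$ for uncountably many~$\alpha$. By Proposition~\ref{P:free}, there is an uncountable set~$Y$ of such indices with $Y\cap\supp\{u,v,b_\alpha\}\subseteq\{\alpha\}$ for all $\alpha\in Y$. Partition~$Y$ into couples. By the same proposition, we can shrink~$Y$ to an uncountable union of couples for which $Y\cap\supp\{b_\alpha,b_{\alpha'}\}\subseteq\{\alpha,\alpha'\}$.

If $p\colon\Omega\to\two$ vanishes outside~$Y$, then it agrees on $\supp\{u,v,b_\alpha\}$ with~$o$ or with~$e_\alpha$, according as $p(\alpha)$ is~$0$ or~$1$. Hence
\begin{equation}\label{E:chi}
\chi_p(b_\alpha)=p(\alpha)\quad\text{for all }\alpha\in Y.
\end{equation}
To prove (1) and (2) for a general~$p$, we may assume, by the choice of~$Y$, that~$p$ vanishes outside the couple containing~$\alpha$. Then $\bar p(L_\Omega)$ is a finite distributive lattice. So~$\theta_p$ is the intersection of the~$\theta_{hp}$, where~$h$ ranges over the $0,1$-homomorphisms from that lattice to~$\two$. Both assertions now follow from~\eqref{E:chi}.
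\end{proof}

\begin{theorem}\label{T:converse}
For a variety $\cW\subseteq\cH_n$, each of the following conditions implies the next:
\begin{enumerate}
\item $\Sub F^n\in\cW$ for some field~$F$;
\item $\crit{\cH_n}{\cW}\ge\aleph_2$;
\item $\crit{\Var(G)}{\cW}\ge\aleph_2$ for some projective geometry~$G$ of length~$n$;
\item $\cW$ contains a projective geometry of length~$n$.
\end{enumerate}
They are equivalent if $n\ne3$, or if all planes in~$\cW$ are Desarguesian.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{T:lower} and the Veblen--Young Theorem, only the implication from (3) to (4) needs a proof. Put $\cV=\Var(G)$ and take $B\in\cW$ as above. Since (4) is self-dual, we may apply Lemma~\ref{L:generators} to~$B$ itself.

Let~$S$ be a countable simple sublattice of~$G$ containing a copy of~$\two^n$. Choose $q\colon\Omega\to\two^n\subseteq S$ vanishing outside~$Y$, with $q(Y)=\two^n$. Applying~\eqref{E:chi} to the components of~$q$, we obtain $B_q\cong\two^n$. By Lemma~\ref{L:transfer}, $\two^n$ embeds into a simple quotient of~$B$. This quotient has length~$n$ and its unit is a join of atoms, so it is a projective geometry.
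\end{proof}

Together with Theorem~\ref{T:countable}, this gives the following values.

\begin{corollary}
For all fields $F,F'$ and all $n\ge3$, $\crit{\Var(\Sub F^n)}{\cN_n(F')}=\aleph_1$. In particular, $\crit{\Var(\Sub F^3)}{\cM_{3,3}}=\aleph_1$.
\end{corollary}

By Theorem~\ref{T:lower}, semilattices of size~$\aleph_1$ do not detect the number of atoms of~$M_m$. In height three, and in the absence of planes, they do detect it for~$M_{m,k}$.

\begin{lemma}\label{L:Mmk}
Suppose that $\cW\subseteq\cH_3$ contains no plane and that $\crit{\cV}{\cW}\ge\aleph_2$. Then one of the varieties $\cW$, $\Wd$ contains all the lattices~$M_{m,k}$ that belong to~$\cV$.
\end{lemma}

\begin{proof}
We may assume that~$\cV$ contains some~$M_{m,k}$. After dualizing~$\cW$ if necessary, we have $B\in\cW$ together with the data of Lemma~\ref{L:generators}, for $n=3$. Let $S=M_{m,k}\in\cV$; we show that $S\in\cW$. Taking directed unions, we may assume that~$m$ and~$k$ are finite. Lemma~\ref{L:transfer} gives
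\begin{equation}\label{E:nocube}
\lh B_q\le3\text{ and }\two^3\text{ does not embed into }B_q,\quad\text{for all }q\colon\Omega\to S.
\end{equation}
For any atom~$a$ of~$M_m$, respectively of~$M_k$, the lattices
\begin{align*}
R_a&=\{(s,\varepsilon)\in M_m\times\two\mid\varepsilon=0\text{ or }s\ge a\},\\
R'_a&=\{(s,\varepsilon)\in M_k\times\two\mid\varepsilon=1\text{ or }s\le a\}
\end{align*}
have $0,1$-embeddings into~$S$. So~\eqref{E:nocube} applies to valuations into them. Below, we denote elements of~$B$ and their images in a quotient by the same letters.

Let~$J$ be a sufficiently large finite union of couples. Choose $p\colon\Omega\to M_m$ vanishing outside~$J$, such that $p(J)=M_m$ and every two-element set of atoms is the image of a couple. Let $o\colon\Omega\to\two$ be zero. The valuation $(p,o)$ takes its values in any~$R_a$, so~\eqref{E:length} and~\eqref{E:nocube} give $\lh B_p\le2$. By Lemma~\ref{L:generators}(1), $u$ and~$v$ are the bounds of~$B_p$, and~$b_\alpha$ is an atom of~$B_p$ whenever $p(\alpha)$ is an atom.

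We claim that this atom depends only on~$p(\alpha)$. Suppose that $p(\alpha)=p(\alpha')=a$ is an atom and that $b_\alpha\ne b_{\alpha'}$ in~$B_p$. Let~$q$ be the characteristic function of $\{\alpha,\alpha'\}$, so $(p,q)$ takes its values in~$R_a$. By~\eqref{E:chi}, the lattice $B_{(p,q)}\subseteq B_p\times\two$ contains $(b_\alpha,1)$ and $(b_{\alpha'},1)$. It also contains $(v,0)$, the image of any~$b_\delta$ with $p(\delta)=1$. These three elements generate a copy of~$\two^3$, contrary to~\eqref{E:nocube}. This proves the claim.

By Lemma~\ref{L:generators}(2), distinct atoms of~$M_m$ give distinct atoms of~$B_p$. So the elements $(b_\alpha,0)$, for $\alpha\in J$, form a copy of~$M_m$ in $B_{(p,o)}$, and $(v,1)$ is strictly above it. Thus we have a valuation $r_J\colon\Omega\to S$, vanishing outside~$J$, such that~$B_{r_J}$ contains~$M_m$ with a new top added.

Now choose $p'\colon\Omega\to M_k$ in the same way as~$p$, and let~$o'$ be the characteristic function of~$J$. As $(p',o')$ takes its values in any~$R'_a$, we get $\lh B_{p'}\le2$. Suppose that $p'(\alpha)=p'(\alpha')=a$ is an atom, and let~$q$ be the characteristic function of $J\setminus\{\alpha,\alpha'\}$. Then $(p',q)$ takes its values in~$R'_a$. The lattice $B_{(p',q)}$ contains $(b_\alpha,0)$, $(b_{\alpha'},0)$, and $(u,1)$, the last being the image of~$b_\delta$ for any $\delta\in J$ with $p'(\delta)=0$. By~\eqref{E:nocube}, $b_\alpha=b_{\alpha'}$ in~$B_{p'}$. As before, $(p',o')$ yields a valuation $r'_J\colon\Omega\to S$, vanishing outside~$J$, such that~$B_{r'_J}$ contains~$M_k$ with a new bottom added.

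Do this for uncountably many pairwise disjoint sets~$J$. For each of them, let~$\Sigma_J$ be a finite set given by Lemma~\ref{L:transfer} for both embeddings. By Proposition~\ref{P:free}, there are $J\ne J'$ with $\Sigma_J\cap J'=\Sigma_{J'}\cap J=\emptyset$. Choose a surjection $r\colon\Omega\to S$ that agrees with~$r_J$ on~$J$, agrees with~$r'_{J'}$ on~$J'$, and vanishes on the rest of $\Sigma_J\cup\Sigma_{J'}$.

Then~$B_r$ is simple, and it contains both~$M_m$ with a new top and~$M_k$ with a new bottom. So it has length three, at least~$m$ atoms, and at least~$k$ coatoms. It is not a plane, so Lemma~\ref{L:three} shows that~$S$ embeds into $B_r\in\cW$.
\end{proof}

\begin{theorem}\label{T:three}
Let~$\cW$ be a nontrivial modular variety of height $h\le3$ that contains either a Desarguesian plane or no plane. Let~$\cV$ be any variety of lattices contained neither in~$\cW$ nor in~$\Wd$.
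\begin{enumerate}
\item If $\cV\not\subseteq\cH_h$, then $\crit{\cV}{\cW}=\beta(\cV)$.
\item If $\cV\subseteq\cH_h$, $\cW$ contains no plane, and neither~$\cW$ nor~$\Wd$ contains all simple members of~$\cV$ of length three, then $\crit{\cV}{\cW}=\aleph_1$.
\item In all other cases, $\crit{\cV}{\cW}=\aleph_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) is Proposition~\ref{P:countable}, so let $\cV\subseteq\cH_h$. If $h\le2$, or if~$\cW$ contains a Desarguesian plane, then we are in case~(3), and Theorem~\ref{T:main} applies.

Suppose that $h=3$ and that~$\cW$ contains no plane. By Lemma~\ref{L:three}, $M_{3,3}\in\cW$. Theorems~\ref{T:countable} and~\ref{T:G} show that the critical point is~$\aleph_1$ or~$\aleph_2$. If it is~$\aleph_2$, then~$\cV$ contains no plane, by Theorem~\ref{T:converse}. So Lemmas~\ref{L:three} and~\ref{L:Mmk} show that~$\cW$ or~$\Wd$ contains all simple members of~$\cV$ of length three.

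Conversely, assume the latter condition. Then every subdirectly irreducible member of~$\cV$ embeds into some~$M_{m,k}$. An $r$-generated sublattice of~$M_{m,k}$ has at most $r+4$ elements, so~$\cV$ is locally finite. As $\Conc\cW=\Conc\Wd$, Proposition~\ref{P:two} gives $\crit{\cV}{\cW}\ge\aleph_2$.
\end{proof}

\begin{corollary}
Let $3\le m,k,m',k'\le\omega$. Then $\crit{\cM_{m,k}}{\cM_{m',k'}}$ is~$\infty$ if $(m,k)\le(m',k')$ or $(m,k)\le(k',m')$ componentwise, and it is~$\aleph_1$ otherwise. In particular, $\crit{\cM_{4,3}}{\cM_{3,3}}=\aleph_1$.
\end{corollary}

\begin{proof}
By J\'onsson's Lemma, $\cM_{m',k'}$ contains no plane, and it contains~$M_{m,k}$ exactly when $m\le m'$ and $k\le k'$. Its dual is $\cM_{k',m'}$. Apply Theorem~\ref{T:three}.
\end{proof}

\end{document}
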